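\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}{Lemma}
\renewcommand{\theLemma}{A.\arabic{Lemma}}
\newcommand{\D}{\mathcal D}
\newcommand{\An}{\mathbb A_n}
\newcommand{\Dn}{\mathbb D_n}
\newcommand{\e}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eop}{\hspace*{\fill}$\Box$\medskip}

\title{\bf A Short Proof of the Uniform Bahadur Representation\\
for Local Polynomial M-Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\large S}UMMARY\end{center}
{\small Kong, Linton and Xia obtained an almost sure Bahadur representation,
uniform over compact sets, for local polynomial M-estimates from a strongly
mixing sample. We give a short proof with the same rate, the same class of
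losses, and the same bandwidth and mixing conditions. The score is bracketed on
a grid, one elementary exponential inequality controls both its increments and
its leading term, and the minimizer is located by following rays. No chaining,
coupling or empirical process theorem is used. Two requirements left implicit
in the original statement are made explicit, and examples show that the
statement is false without them.}

\section{Introduction}

A nonparametric estimate is often an intermediate quantity, to be integrated,
averaged or inserted into a moment condition. One then needs a linear
approximation whose error is small at all points simultaneously. For local
polynomial M-regression with dependent data, such an approximation is the main
result of Kong, Linton and Xia (2010), henceforth KLX. It is Theorem 3.2 of
their arXiv version, to which we refer throughout. Our purpose is to prove it
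briefly and from first principles.

The plan is easiest to see for the median $m$ of an i.i.d.\ sample with a smooth
positive density, where it is due to Bahadur (1966). Let
\[
\Psi_n(\theta)=n^{-1}\sum_{i=1}^n\sgn(m+\theta-Y_i),\qquad \delta=\log n/n,
\]
and consider $|\theta|\le b$, with $b\ge\delta^{1/2}$. The increment
$\Psi_n(\theta)-\Psi_n(0)$ has variance $O(b/n)$, so at polynomially many grid
points it stays within $O(\sqrt{b\delta})$ of its mean. Give the grid mesh
$\sqrt{b\delta}$. Between neighbouring points the score moves in proportion to
the fraction of the sample lying between them, which is again
$O(\sqrt{b\delta})$. The mean is linear in $\theta$ up to $O(b^2)$. Hence the
score changes sign within
\begin{equation}\label{rate}
O(b^2+\sqrt{b\delta})
\end{equation}
of the zero of its linear approximation. With $\delta=\log n/(nh^d)$ and a
suitable $b$, the two terms in (\ref{rate}) are exactly the two rates in the
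theorem of KLX.

KLX expand the criterion rather than the score. Their proof involves a process
with three indices, a nested sequence of partitions, a long separate study of
what happens at the discontinuities when the location $x$ moves, Bradley's
coupling, and two theorems of Masry (1996). We show that three observations
suffice to carry the simple argument over to their setting. First, a piecewise
Lipschitz score has an explicit envelope that absorbs changes in $x$ and in the
coefficients together, without any monotonicity. Second, their block length can
also serve as a truncation level. One exponential inequality, proved below from
Markov's inequality, then handles the unbounded leading term as well as the
increments. Third, the sign of the score along rays locates the minimizer, so
neither a quadratic expansion of the criterion nor an approximate first order
condition is needed. The only outside result on dependence that we use is the
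classical covariance inequality for mixing sequences.

The individual devices are old. Locating an M-estimate through its score goes
back at least to Jure\v ckov\'a (1977); see also Pollard (1991) and Niemiro
(1992) for convex losses. Our exponential inequality is of the type found in
Liebscher (1996) and Rio (2000), and its proof uses the usual exponential
martingale. The truncation follows Masry (1996). Pointwise representations for
i.i.d.\ data were given by Chaudhuri (1991) and Hong (2003). Honda (2000)
obtained a uniform one for quantiles under mixing, and Zhao, Wei and Lin (2014)
treated local medians through the oscillation of a weighted empirical process.
Guerre and Sabbah (2012) and Lee, Song and Whang (2015) proved uniform
representations in probability for i.i.d.\ quantile regression, using a
bracketing maximal inequality. Cattaneo, Feng and Shigida (2024) studied
partitioning estimates from i.i.d.\ data and, as we do, separated consistency
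from the expansion when the loss is not convex. The closest work remains KLX,
from whom we take the block length and the mesh in $x$. We know of no other
proof that covers general losses, polynomial mixing rates and almost sure
uniformity together.

\section{The General Setting}

Let $\{(Y_i,X_i)\}$ be strictly stationary, with $Y_i\in\mathbb R$ and
$X_i\in\mathbb R^d$. Let $\mathbf F_j^k$ be the $\sigma$-algebra generated by the
observations with indices from $j$ to $k$, and put
\[
\gamma[k]=\sup\{|P(AB)-P(A)P(B)|:A\in\mathbf F_{-\infty}^0,\ B\in\mathbf F_k^\infty\}.
\]
Non-integer arguments of $\gamma$ are rounded up. For a loss $\rho(y;\theta)$
with derivative $\varphi(y-\theta)$ in $\theta$, let $m(x)$ minimize
$E\{\rho(Y_i;\theta)\mid X_i=x\}$, and put $\e_i=Y_i-m(X_i)$. We write $|\cdot|$
for the sup norm and $\|\cdot\|$ for the Euclidean norm.

Let $\mu(u)$ list the $N=\binom{p+d}{d}$ monomials $u^{\mathbf k}$ of degree
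$\deg\mathbf k\le p$. In the same order, let $\beta_p(x)$ list the derivatives
$D^{\mathbf k}m(x)$, and let $H_n=\operatorname{diag}(h^{\deg\mathbf k})$ and
$W_p=\operatorname{diag}(\mathbf k!)$, where $h=h_n$ is the bandwidth. Every
polynomial of degree at most $p$ can be written uniquely as
\[
P_{x,\theta}(z)=\sum_{\deg\mathbf k\le p}\frac{D^{\mathbf k}m(x)}{\mathbf k!}(z-x)^{\mathbf k}
+\mu\Big(\frac{z-x}{h}\Big)^{\!\top}\theta,\qquad\theta\in\mathbb R^N.
\]
With a kernel $K$, the local polynomial criterion is therefore
\[
Q_n(x,\theta)=\frac1{nh^d}\sum_{i=1}^nK\Big(\frac{X_i-x}{h}\Big)\rho\big(Y_i;P_{x,\theta}(X_i)\big).
\]
A minimizer $\hat\theta$ corresponds to the usual estimate $\hat\beta_p(x)$ of
$\beta_p(x)$ through
\begin{equation}\label{est}
H_n\{\hat\beta_p(x)-\beta_p(x)\}=W_p\hat\theta .
\end{equation}

\section{Main Results}

Let $f$ be the density of $X_i$ and $G(t,z)=E\{\varphi(Y_i-t)\mid X_i=z\}$. Write
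$G_1,G_2$ for the first two derivatives of $G$ in $t$, and put
$g(z)=G_1(m(z),z)$. With $w_x(z)=(K\mu)\{(z-x)/h\}$, define
\begin{align*}
\Psi_n(x,\theta)&=\frac1{nh^d}\sum_{i=1}^nw_x(X_i)\,\varphi\big(Y_i-P_{x,\theta}(X_i)\big),\\
S_{n,p}(x)&=\int K(u)\mu(u)\mu(u)^\top(fg)(x+hu)\,du,\\
\beta_n^*(x)&=-W_pS_{n,p}^{-1}(x)\Psi_n(x,0).
\end{align*}
This is the leading term of KLX, who denote the Taylor polynomial $P_{x,0}(X_i)$
by $\mu(X_i-x)^\top\beta_p(x)$. For $s\ge0$, let
\[
\lambda_2=\frac{p+1}{2(p+s+1)},\qquad
\lambda(s)=\min\Big\{\frac{p+1}{p+s+1},\frac{3p+3+2s}{4p+4s+4}\Big\}
=\min\Big\{2\lambda_2,\frac{1+\lambda_2}2\Big\}.
\]

\begin{Theorem}\label{main}
Let $\D\subset\mathbb R^d$ be compact, let $s\ge0$, and assume (A1)--(A8) of the
Appendix. There are constants $c_0,C>0$ such that, with probability one, the
following hold for all large $n$, simultaneously for all $x\in\D$.

(i) $Q_n(x,\cdot)$ has a local minimizer with $\|\hat\theta\|\le c_0$, and every
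such local minimizer satisfies
\begin{equation}\label{bah}
\big|H_n\{\hat\beta_p(x)-\beta_p(x)\}-\beta_n^*(x)\big|
\le C\Big(\frac{\log n}{nh^d}\Big)^{\lambda(s)}.
\end{equation}
Moreover, $|\beta_n^*(x)|\le C\{\log n/(nh^d)\}^{\lambda_2}$.

(ii) If $\rho(y;\cdot)$ is convex, global minimizers exist and all of them
satisfy (\ref{bah}).
\end{Theorem}

\noindent{\bf Remark 1}. KLX state (\ref{bah}) for the global minimizer and do not
mention convexity. Part (ii) gives this for convex losses, among them the
quantile, Huber and squared losses. For any other loss, part (i) shows that
global minimizers satisfy (\ref{bah}) if and only if
$\sup_{\D}|H_n(\hat\beta_p-\beta_p)|\to0$ almost surely. So, under (A1)--(A8), the
theorem yields their conclusion whenever that conclusion is true. Example 1
below shows that it can be false.

\medskip
\noindent{\bf Remark 2}. Conditions (A1)--(A7) are those of KLX. Condition (A8)
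collects what their proof uses in addition. Its only part that appears nowhere
in their paper is local boundedness of
$\sigma^2(z)=E\{\varphi^2(\e_i)\mid X_i=z\}$. This is automatic if $\varphi$ is
bounded or $Em^2(X_i)<\infty$, and Example 2 shows that it cannot be dropped.

\medskip
The stochastic part of $\beta_n^*$ may be replaced by a multiple of
$\Xi_n(x)=(nh^d)^{-1}\sum_{i=1}^nw_x(X_i)\varphi(\e_i)$. KLX do this for $s=0$ in
their Corollary 3.3.

\begin{Corollary}\label{cor}
For the minimizers in Theorem \ref{main}, almost surely and uniformly on $\D$,
\[
H_n\{\hat\beta_p(x)-\beta_p(x)\}=E\beta_n^*(x)-W_pS_{n,p}^{-1}(x)\Xi_n(x)
+O\Big\{\Big(\frac{\log n}{nh^d}\Big)^{\lambda(s)}\Big\}.
\]
\end{Corollary}

\section{Two Counterexamples}

These examples justify Remarks 1 and 2 and play no part in the proof. In both,
the data are i.i.d., $d=1$, $s=0$, $\D=\{0\}$ and
$\rho(y;\theta)=\rho_0(y-\theta)$.

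\medskip
\noindent{\bf Example 1} (a nonconvex loss). Let $p=1$ and $h=n^{-1/5}$, let $X_i$
and $Y_i$ be independent standard normal variables, and take
$\rho_0(t)=-\cos t-e^{-t^2/2}/4$. Then
\[
E\rho(Y_i;\theta)=-e^{-1/2}\cos\theta-e^{-\theta^2/4}/(4\sqrt2)
\]
has a unique minimum at $0$, with value above $-0.8$, and (A1)--(A8) hold with
$m\equiv0$. The kernel weighted mean of the losses converges in probability to
this value, uniformly on shrinking neighbourhoods of $\theta=0$. But the $X_i$ are
almost surely rationally independent. By Kronecker's theorem, a suitable slope
puts all residuals arbitrarily close to $2\pi\mathbb Z$, so the infimum of the
weighted mean is at most $-1$. Global minimizers, if they exist, are
inconsistent.

\medskip
\noindent{\bf Example 2} (unbounded conditional variance). Let $p=0$ and
$h=n^{-1/3}$, and take the convex loss $\rho_0(t)=|t|+(|t|-1)_+^2/2$, so that
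$\varphi(t)=-\sgn(t)\max(1,|t|)$. Let $X_i$ be Cauchy, and let $m$ be smooth with
$m(z)=0$ for $|z|\le1$ and $m(z)=z$ for $|z|\ge2$. Given $X_i=z$, let $\e_i$ be
$N(0,\tau^{-2})$ with probability $\tau=\min(|z|^{1/13},1/2)$ and $N(0,1)$
otherwise. The joint density of $(X_i,Y_i)$ is at most $C/(1+y^2)$ and the
density of $Y_i$ is at least $c/(1+y^2)$, which gives (A7). The other conditions
hold with $\nu_1=\nu_2=13$, except that $\sigma^2(z)\asymp|z|^{-1/13}$ near $0$.

By Lyapunov's theorem, $\theta^*=\beta_n^*(0)$ has exact order
$(nh)^{-1/2}h^{-1/26}=n^{-25/78}$ in probability. Condition on all pairs
$(X_i,\varphi(Y_i))$. This fixes $\theta^*$ and every $Y_i$ with $|Y_i|>1$. The
other $Y_i$ in the window remain independent, with densities bounded above and
below on $(0,1)$ or on $(-1,0)$. So $\Psi_n(0,\theta^*)$ is conditionally
asymptotically normal, with standard deviation of order
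$(|\theta^*|/nh)^{1/2}\asymp n^{-77/156}$. Put $\eta=n^{-1/2}\log n$. If
(\ref{bah}) held, monotonicity of the score would give
\[
|\Psi_n(0,\theta^*)|\le\Psi_n(0,\theta^*+\eta)-\Psi_n(0,\theta^*-\eta)
\]
for large $n$. The right side has conditional mean $O_P(\eta)$, and
$\eta=o(n^{-77/156})$. This is a contradiction.

\section{Concluding Remarks}

At the precision (\ref{rate}), brackets for the score can be as wide as the
stochastic error itself. This is why no refinement of the grid is needed. We
have not revisited the other results of KLX, namely the bias expansion, the
faster rate for Lipschitz scores and the application to additive models.

\section*{Appendix: Regularity Conditions and Proofs}

Throughout, $C$ and $c$ are positive constants that may change from line to
line, and $n$ is large. Put
\[
\delta=\frac{\log n}{nh^d},\qquad b=\delta^{\lambda_2},\qquad
r=(b/\delta)^{1/2},\qquad T_n=(r/h)^d .
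\]
The following quantities are needed only to state (A6). As in the proof of KLX,
take $\lambda_1=\lambda(s)$. For $M>2$, let $d_n=\delta^{\lambda_1}r\log n$,
$M_n^{(1)}=M\delta^{\lambda_1}$ and $M_n^{(2)}=M^{1/4}b$. Let $L_n$ be the least
integer with $(M/2)^{L_n+1}\log n>nM_n^{(2)}/d_n$, and put
$k_n=r(2^{\nu_2/2}/M)^{2L_n/\nu_2}$.

\begin{description}
\item[(A1)] $\rho(y;\theta)=\rho(y;0)+\int_0^\theta\varphi(y-t)\,dt$. Given $X_i$,
the error $\e_i$ has a uniformly bounded density and
$E\{\varphi(\e_i)\mid X_i\}=0$. Also $E|\varphi(\e_i)|^{\nu_1}<\infty$ for some
$\nu_1>2$.

\item[(A2)] $\varphi$ is Lipschitz on each of the open intervals cut out by
finitely many points $a_1,\dots,a_J$.

\item[(A3)] $K$ is a Lipschitz probability density supported in $[-1,1]^d$.

\item[(A4)] $f$ and the densities of $(X_0,X_l)$, $l\ge1$, are uniformly bounded.

\item[(A5)] The derivatives of $m$ of order $p+1$ are continuous and bounded.

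\item[(A6)] $h\to0$, $\delta\to0$ and $nh^{d+(p+1)/\lambda_2}/\log n$ is bounded.
For some $\nu_2\in(2,\nu_1]$, some $a>(p+d+1)(1-2/\nu_2)/d$ and every $M>2$,
\begin{gather}
\frac{r^{\nu_2/2}d_n\log n}{nM_n^{(2)}}\to\infty,\qquad
\sum_kk^a\gamma[k]^{1-2/\nu_2}<\infty,\label{six1}\\
\sum_nn^{3/2}T_n\Big(\frac{M_n^{(1)}}{d_n}\Big)^{1/2}
\frac{\gamma[k_n]}{k_n}\,(4M^{2N})^{L_n}<\infty.\label{six2}
\end{gather}

\item[(A7)] The conditional densities of $X_0$ given $Y_0$, and of $(X_0,X_l)$
given $(Y_0,Y_l)$, $l\ge1$, are uniformly bounded.

\item[(A8)] For $z$ in a neighbourhood of $\D$, $f(z)$ and $g(z)$ are bounded away
from zero, $\sigma^2(z)$ is bounded, and $G_2(t,z)$ is bounded for $t$ within a
fixed distance of $m(z)$.
\end{description}

\noindent{\bf Remark 3}. We have omitted some smoothness of $f$ and $m$ that KLX
assume. Their (A1) speaks simply of the density of $\e_i$. They use it as a
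conditional density, to bound $P(|X_i-x|\le2h,\,|\e_i-a_j|\le\eta)$ by
$Ch^d\eta$, and we have stated it that way. We need only the consequence that
$Y_i$ has a bounded density. The conditions on $g$, $G_2$ and $f$ appear in their
Remark 7 and in their proof of the theorem. The sufficient conditions in our
Remark 2 follow from $\sigma^2(z)f(z)\le CE\varphi^2(Y_0-m(z))$, a consequence of
(A7).

\medskip
Since $0<\lambda_2\le1/2$, we have $r\to\infty$ and
\[
h^{p+1}\le Cb,\qquad h^{-d}\le n,\qquad n^{-1}\le\delta\le b/r,\qquad
r^{-2}\le b,\qquad b^2+b/r\le2\delta^{\lambda(s)}.
\]
Conditions (\ref{six1}) and (\ref{six2}) enter only through the following
consequences, which are checked at the end:
\begin{gather}
r^{\nu_2}\ge n,\qquad \sum_{l>h^{-d}}\gamma[l]\le Ch^db,\qquad
\sum_nn^{N+1}T_n\gamma[r]/r<\infty,\label{cons}\\
\nu_2>6\quad\mbox{and}\quad\sum_l\gamma[l]^{1/6}<\infty
\qquad\mbox{if }\lambda_2>1/3.\label{cons2}
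\end{gather}
We use the covariance inequality (Hall and Heyde, 1980, Theorem A.5 and
Corollary A.2): if $U$ is $\mathbf F_{-\infty}^j$-measurable and $V$ is
$\mathbf F_{j+l}^\infty$-measurable, then
\begin{equation}\label{dav}
|\Cov(U,V)|\le8\|U\|_{L^\nu}\|V\|_{L^\nu}\gamma[l]^{1-2/\nu},\qquad2<\nu\le\infty.
\end{equation}

For a function $F(z,y)$, write $F_i=F(X_i,Y_i)$ and
\[
\An F=\frac1{nh^d}\sum_{i=1}^nF_i,\qquad\Dn F=\An F-E\An F.
\]
We pass from a grid point to its neighbours by bracketing:
\begin{equation}\label{br}
\|F'-F\|\le B\quad\Longrightarrow\quad
\|\Dn F'\|\le\|\Dn F\|+|\Dn B|+2E\An B.
\end{equation}
For $t\ge b$, say that $F$ has \emph{size} $t$ if each of its coordinates satisfies
\[
|F|\le C_0,\qquad\sum_{0\le l\le r}|\Cov(F_0,F_l)|\le C_0h^dt,
\]
where $C_0\ge1$ does not depend on $n$, $F$ or $t$. Let $I_x(z)=I\{|z-x|\le2h\}$.
The next lemma is our probabilistic tool. Its proof follows that of the theorem.

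\begin{Lemma}\label{tool}
(a) For each $n$, take a nonrandom family of at most $Cn^NT_n$ functions $F$, each
having some size $t_F\ge b$. Almost surely, for all large $n$, every member
satisfies $\|\Dn F\|\le Ct_F/r$.

(b) Suppose that $\|F(z,y)\|\le CI_x(z)$ and $\sup_zE\|F(z,Y_0)\|\le C\eta$. Then
$E\An\|F\|\le C\eta$, and $F$ has size $t$ for every $t\ge\max(\eta,b)$.
\end{Lemma}

Split the score as $\Psi_n(x,\theta)=\Xi_n(x)+\An F_{x,\theta}$, where
\[
F_{x,\theta}(z,y)=w_x(z)\{\varphi(y-P_{x,\theta}(z))-\varphi(y-m(z))\}.
\]

\begin{Lemma}\label{inc}
Almost surely, for all large $n$, all $x\in\D$ and all $\|\theta\|\le1$,
\[
\|E\An F_{x,\theta}\|\le C(b+\|\theta\|),\qquad
\|\Dn F_{x,\theta}\|\le C(b+\|\theta\|)/r.
\]
\end{Lemma}

\noindent{\bf Proof}. Let $\omega_\eta(y)=\eta+\sum_jI\{|y-a_j|\le\eta\}$. By (A2),
$\varphi$ is a Lipschitz function plus a bounded function that is constant between
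the $a_j$. Since $Y_0$ has a bounded density,
\begin{equation}\label{mod}
\sup_{|y'-y|\le\eta}|\varphi(y')-\varphi(y)|\le C\omega_\eta(y),\qquad
\sup_vE\omega_\eta(Y_0-v)\le C\eta.
\end{equation}
Put $t=b+\|\theta\|\le2$. Taylor's formula gives
\begin{equation}\label{tay}
|P_{x,\theta}(z)-m(z)|\le Ct\qquad\mbox{for }|z-x|\le2h.
\end{equation}
Hence $\|F_{x,\theta}(z,y)\|\le CI_x(z)\,\omega_{Ct}(y-m(z))$. Lemma \ref{tool}(b)
gives the first bound and shows that $F_{x,\theta}$ has size $t$.

Form a grid from an $(h/r)$-net of $\D$ and a $(1/n)$-net of the unit ball. It has
at most $Cn^NT_n$ points. Let $(x,\theta)$ be a grid point, and let
$|x'-x|\le h/r$ and $\|\theta'-\theta\|\le1/n$. The derivative of the Taylor
polynomial with respect to its centre telescopes:
\[
\frac{\partial}{\partial x_j}P_{x,0}(z)
=\sum_{\deg\mathbf k=p}\frac{\partial_jD^{\mathbf k}m(x)}{\mathbf k!}(z-x)^{\mathbf k}.
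\]
This is $O(h^p)$ when $|z-x|=O(h)$. So, for $|z-x|\le2h$,
\[
|P_{x',\theta'}(z)-P_{x,\theta}(z)|
\le C\Big(\frac{h^{p+1}}r+\frac{\|\theta\|}r+\frac1n\Big)\le\frac{Ct}r,
\qquad\|w_{x'}(z)-w_x(z)\|\le\frac Cr,
\]
and both weights vanish for other $z$. Now
\begin{align*}
F_{x',\theta'}-F_{x,\theta}
={}&(w_{x'}-w_x)\{\varphi(y-P_{x,\theta})-\varphi(y-m)\}\\
&+w_{x'}\{\varphi(y-P_{x',\theta'})-\varphi(y-P_{x,\theta})\}.
\end{align*}
By (\ref{mod}) and (\ref{tay}), its norm is at most
\[
B_{x,\theta}(z,y)=CI_x(z)\,\big\{r^{-1}\omega_{Ct}+\omega_{Ct/r}\big\}\big(y-P_{x,\theta}(z)\big),
\]
which depends only on the grid point. By (\ref{mod}) and Lemma \ref{tool}(b) with
$\eta=t/r$, this function has size $t$ and $E\An B_{x,\theta}\le Ct/r$. Apply Lemma
\ref{tool}(a) to all $F_{x,\theta}$ and $B_{x,\theta}$ on the grid. Then (\ref{br})
gives $\|\Dn F_{x',\theta'}\|\le Ct/r$, and $t\le2(b+\|\theta'\|)$.\eop

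\begin{Lemma}\label{lead}
Almost surely, $\sup_{x\in\D}\|\Xi_n(x)\|\le Cb$ for all large $n$.
\end{Lemma}

\noindent{\bf Proof}. Let
$\xi(z,y)=r^{-1}\varphi(y-m(z))I\{|\varphi(y-m(z))|\le r\}$. Since
$\sum_iP(|\varphi(\e_i)|^{\nu_2}>i)<\infty$, almost surely
$\max_{i\le n}|\varphi(\e_i)|\le n^{1/\nu_2}\le r$ for large $n$. Then
$\Xi_n(x)=r\An(w_x\xi)$ for every $x$. As $E\{\varphi(\e_i)\mid X_i\}=0$,
\[
r\|E\An(w_x\xi)\|\le Ch^{-d}r^{1-\nu_2}\le Cr/(nh^d)\le Cb.
\]
It remains to prove that $\sup_{\D}\|\Dn(w_x\xi)\|\le Cb/r$.

We claim that $w_x\xi$ has size $b$. It is bounded. Let $Z_i$ be a coordinate of
$r\,w_x(X_i)\xi(X_i,Y_i)$, so that $EZ_0^2\le Ch^d$ by (A8). We need
\[
\textstyle\sum_{0\le l\le r}|\Cov(Z_0,Z_l)|\le Ch^dbr^2.
\]
If $\lambda_2\le1/3$, then $br\ge1$, and the trivial bound $Crh^d$ suffices. If
$\lambda_2>1/3$, then $EZ_0^6\le C$ by (\ref{cons2}). For $l\ge1$, the product
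$Z_0Z_l$ vanishes off an event of probability $O(h^{2d})$, by (A4), and
$E|Z_0|\le Ch^d$. H\"older's inequality and (\ref{dav}) give
\[
|\Cov(Z_0,Z_l)|\le C\min(h^{2d},\gamma[l])^{2/3}\le Ch^d\gamma[l]^{1/6}.
\]
By (\ref{cons2}) the sum is $O(h^d)$, and $br^2\ge1$. This proves the claim.

Take an $hb$-net of $\D$. Since $b^{-d}\le Ch^{-d(p+1)}\le Cn^{p+1}\le Cn^N$, it has
at most $Cn^NT_n$ points. If $|x'-x|\le hb$, then
$\|w_{x'}\xi-w_x\xi\|\le B_x:=CbI_x|\xi|$. The function $B_x$ has size $b$ by Lemma
\ref{tool}(b), and $E\An B_x\le Cb/r$ by (A8). Lemma \ref{tool}(a) and (\ref{br})
finish the proof.\eop

\noindent{\bf Proof of Theorem \ref{main}}. The matrix $\int K\mu\mu^\top$ is
positive definite, because the zero set of a nonzero polynomial is null. By (A8),
the eigenvalues of $S_{n,p}(x)$ are therefore at least some $c>0$, uniformly on
$\D$. Put $\theta^*=-S_{n,p}^{-1}(x)\Psi_n(x,0)$, so that
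$\beta_n^*(x)=W_p\theta^*$. Lemmas \ref{inc} and \ref{lead} give
$\|\theta^*\|\le Cb$.

Let $t=b+\|\theta\|$. By (\ref{tay}) and (A8), there is $c_1\in(0,1]$ such that for
$\|\theta\|\le c_1$,
\begin{align*}
E\An(F_{x,\theta}-F_{x,0})
&=h^{-d}\int w_x(z)\{G(P_{x,\theta}(z),z)-G(P_{x,0}(z),z)\}f(z)\,dz\\
&=S_{n,p}(x)\theta+O(t^2).
\end{align*}
Together with Lemma \ref{inc}, this yields
\begin{equation}\label{lin}
\|\Psi_n(x,\theta)-S_{n,p}(x)(\theta-\theta^*)\|\le C(t^2+t/r),
\qquad x\in\D,\ \|\theta\|\le c_1.
\end{equation}

Let $\zeta$ be a unit vector. By (A1), $v\mapsto Q_n(x,\theta^*+v\zeta)$ is an
indefinite integral of $\zeta^\top\Psi_n(x,\theta^*+v\zeta)$. For
$0\le v\le c_1/2$, apply (\ref{lin}) with $t\le Cb+v$ to get
\[
\zeta^\top\Psi_n(x,\theta^*+v\zeta)\ge cv-C_1\{\delta^{\lambda(s)}+v(v+1/r)\}
\]
for a constant $C_1$. Fix $c_0=\min\{c_1/4,\,c/(8C_1)\}$ and put
$v_n=2C_1\delta^{\lambda(s)}/c$. Once $C_1/r\le c/4$, the right side is positive
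for $v_n<v\le2c_0$. Thus, along every ray from $\theta^*$, the criterion increases
strictly between the distances $v_n$ and $2c_0$.

Its minimum over the closed ball of radius $2c_0$ about $\theta^*$ is therefore
attained within $v_n$ of $\theta^*$. This point is a local minimizer of norm at
most $Cb+v_n\le c_0$. Conversely, a local minimizer of norm at most $c_0$ lies in
that ball. It must be within $v_n$ of $\theta^*$, since otherwise a small step
towards $\theta^*$ would lower the criterion. By (\ref{est}), this proves (i). If
the loss is convex, the strict increase continues along the whole of each ray,
which proves (ii).\eop

\noindent{\bf Proof of Corollary \ref{cor}}. Since $E\Xi_n(x)=0$, we have
$\beta_n^*-E\beta_n^*=-W_pS_{n,p}^{-1}(\Xi_n+\Dn F_{x,0})$. By Lemma \ref{inc},
$\|\Dn F_{x,0}\|\le Cb/r$.\eop

\noindent{\bf Proof of Lemma \ref{tool}}. We may assume that $F$ is scalar.

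(a) Write $t=t_F$ and cut $\{1,\dots,n\}$ into consecutive blocks of length
$q=\lceil r\rceil$, the last possibly shorter. Let $V_j$ be the sum of $F_i-EF_i$
over block $j$, divided by $2C_0q$. Then $|V_j|\le1$ and
\[
\sum_jEV_j^2\le\Lambda:=nh^dt/r^2=(t/b)\log n .
\]
Let $j$ run over the indices of one parity, and let $E_j$ denote expectation given
the earlier $V$'s of that parity. Put
\[
R=\prod_j\frac{e^{V_j}}{E_je^{V_j}},\qquad\Delta_j=E_je^{V_j}-Ee^{V_j}.
\]
Successive conditioning gives $ER=1$. Blocks of equal parity are more than $q$
apart, so (\ref{dav}) gives
\[
E|\Delta_j|=\Cov(\sgn\Delta_j,e^{V_j})\le C\gamma[r].
\]
Since $e^v\le1+v+v^2$ for $|v|\le1$, we have
$\log E_je^{V_j}\le E_je^{V_j}-1\le EV_j^2+\Delta_j$. Therefore
\[
\sum_jV_j\le\log R+\Lambda+\sum_j|\Delta_j|.
\]
As $\Lambda\ge\log n\ge1$, Markov's inequality gives, for any $\kappa>0$,
\[
P\Big(\sum_jV_j>(\kappa+2)\Lambda\Big)
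\le P(R>n^\kappa)+P\Big(\sum_j|\Delta_j|>1\Big)
\le n^{-\kappa}+Cn\gamma[r]/r.
\]
Apply this to both parities and to $\pm F$. Outside an event of four times this
probability,
\[
|\Dn F|\le4C_0q(\kappa+2)\Lambda/(nh^d)\le8C_0(\kappa+2)t/r.
\]
Take $\kappa=N+d+3$. Since $T_n\le n^{d+1}$, the union bound over the family is
summable in $n$ by (\ref{cons}), and the Borel--Cantelli lemma applies.

(b) Conditioning on $Y_0$, or on $(Y_0,Y_l)$, and using (A7), we get
\[
E|F_0|\le Ch^d\eta,\qquad
E|F_0F_l|\le CE\{|F_0|I_x(X_l)\}\le Ch^{2d}\eta\quad(l\ge1).
\]
Also $EF_0^2\le Ch^d\eta$ and $(E|F_0|)^2\le Ch^{2d}\eta$. Bound the covariance by
$Ch^{2d}\eta$ for $1\le l\le h^{-d}$, and by $C\gamma[l]$ for larger $l$. By
(\ref{cons}), the total is at most $Ch^d(\eta+b)$.\eop

\noindent{\bf Proof of (\ref{cons}) and (\ref{cons2})}. Let
$\alpha=(1-\lambda_2)/2<1/2$, so that $r=\delta^{-\alpha}\le n^\alpha$. The first
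condition in (\ref{six1}) gives
\begin{equation}\label{mom}
r^{\nu_2/2+1}\delta^{\lambda_1-\lambda_2}\ge n/\log^2n.
\end{equation}
As $\lambda_1>\lambda_2$ and $\nu_2>\nu_2/2+1$, it follows that $r^{\nu_2}\ge n$.
With $\chi=1-2/\nu_2\in(0,1)$, the second condition gives
\[
\sum_{l>h^{-d}}\gamma[l]\le\Big(\sum_{l>h^{-d}}\gamma[l]^\chi\Big)^{1/\chi}
\le Ch^{da/\chi}\le Ch^{p+d+1}\le Ch^db.
\]
In (\ref{six2}) take $M=2^{\nu_2/2}$, so that $k_n=r$. The definition of $L_n$ gives
$(M/2)^{L_n+1}>n/(r\log^2n)$. Hence $M^{L_n}\ge n^{1/2}$ and
$(4M^{2N})^{L_n}\ge n^N$. Also
\[
n^{3/2}(M_n^{(1)}/d_n)^{1/2}=n^{3/2}\{M/(r\log n)\}^{1/2}\ge n.
\]
This proves the last part of (\ref{cons}).

If $\lambda_2>1/3$, then $\alpha<1/3$ and $\delta^{\lambda_1-\lambda_2}=1/r$, so
(\ref{mom}) forces $\nu_2\ge2/\alpha>6$. Since $T_n\ge r$, the last part of
(\ref{cons}) gives $\gamma[n^\alpha]\le\gamma[r]\le n^{-2}$. Thus
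$\gamma[l]=O(l^{-2/\alpha})$, and $\sum_l\gamma[l]^{1/6}<\infty$.\eop

\begin{center}{\large R}EFERENCES\end{center}
{\small
\begin{description}\setlength{\itemsep}{0pt}
\item Bahadur, R. R. (1966). A note on quantiles in large samples.
{\it Ann. Math. Statist.} {\bf 37}, 577--80.

\item Cattaneo, M. D., Feng, Y. and Shigida, B. (2024). Uniform estimation and
inference for nonparametric partitioning-based M-estimators. arXiv:2409.05715.

\item Chaudhuri, P. (1991). Nonparametric estimates of regression quantiles and
their local Bahadur representation. {\it Ann. Statist.} {\bf 19}, 760--77.

\item Guerre, E. and Sabbah, C. (2012). Uniform bias study and Bahadur
representation for local polynomial estimators of the conditional quantile
function. {\it Econometric Theory} {\bf 28}, 87--129.

\item Hall, P. and Heyde, C. C. (1980). {\it Martingale Limit Theory and Its
Application}. New York: Academic Press.

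\item Honda, T. (2000). Nonparametric estimation of a conditional quantile for
$\alpha$-mixing processes. {\it Ann. Inst. Statist. Math.} {\bf 52}, 459--70.

\item Hong, S. (2003). Bahadur representation and its application for local
polynomial estimates in nonparametric M-regression.
{\it J. Nonparametric Statist.} {\bf 15}, 237--51.

\item Jure\v ckov\'a, J. (1977). Asymptotic relations of M-estimates and
R-estimates in linear regression model. {\it Ann. Statist.} {\bf 5}, 464--72.

\item Kong, E., Linton, O. and Xia, Y. (2010). Uniform Bahadur representation for
local polynomial estimates of M-regression and its application to the additive
model. {\it Econometric Theory} {\bf 26}, 1529--64. arXiv:0709.1663.

\item Lee, S., Song, K. and Whang, Y.-J. (2015). Uniform asymptotics for
nonparametric quantile regression with an application to testing monotonicity.
arXiv:1506.05337.

\item Liebscher, E. (1996). Strong convergence of sums of $\alpha$-mixing random
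variables with applications to density estimation.
{\it Stochastic Process. Appl.} {\bf 65}, 69--80.

\item Masry, E. (1996). Multivariate local polynomial regression for time series:
uniform strong consistency and rates. {\it J. Time Ser. Anal.} {\bf 17}, 571--99.

\item Niemiro, W. (1992). Asymptotics for M-estimators defined by convex
minimization. {\it Ann. Statist.} {\bf 20}, 1514--33.

\item Pollard, D. (1991). Asymptotics for least absolute deviation regression
estimators. {\it Econometric Theory} {\bf 7}, 186--99.

\item Rio, E. (2000). {\it Th\'eorie asymptotique des processus al\'eatoires
faiblement d\'ependants}. Berlin: Springer.

\item Zhao, Z., Wei, Y. and Lin, D. K. J. (2014). Asymptotics of nonparametric L-1
regression models with dependent data. {\it Bernoulli} {\bf 20}, 1532--59.
\end{description}}

\end{document}
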